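\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Cp}{{\rm Cap}_{\alpha,s}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Crofton formula for Bessel capacities]{On a Crofton formula and a projection theorem for Bessel capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bessel capacity ${\rm Cap}_{\alpha,s}$ of compact sets in $\mathbb{R}^n$ is comparable to the integral of the capacities of their sections by $m$-planes if and only if $m-\alpha s>(2-s)\min\{m,\lfloor 1/(s-1)\rfloor\}$. In this range we obtain a Fubini theorem for Choquet integrals, and every measure satisfying a trace inequality is a superposition of such measures on planes. Outside this range, endpoints included, there is a set of positive capacity almost all of whose sections have capacity zero. We also find the exact range in which Marstrand's projection theorem holds for Bessel capacities.
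\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, $\alpha>0$ and $s>1$, and assume throughout that $\alpha s\leq n$. We write $G_\alpha$ for the Bessel kernel, whose Fourier transform is $(1+|\xi|^2)^{-\alpha/2}$, and $H^{\alpha,s}(\RR^n)$ for the space of potentials $G_\alpha*f$, normed by $\|f\|_{L^s}$. The Bessel capacity of a set $E\subset\RR^n$ and the Choquet integral of a function $u$ are
\begin{gather*}
\Cp(E):=\inf\big\{\|f\|_{L^s}^s: f\geq0,\ G_\alpha*f\geq1\text{ on }E\big\},\\
\int_{\RR^n}|u|\,d\Cp:=\int_0^\infty\Cp(\{|u|>\lambda\})\,d\lambda.
\end{gather*}

By Maz'ya's capacitary strong type inequality (see \cite{AH, Maz}), a measure $\omega$ satisfies the trace inequality $\int|G_\alpha*f|^s\,d\omega\leq A\|f\|^s_{L^s}$ exactly when
$$\|\omega\|_{\mathfrak{M}(\RR^n)}:=\inf\{A:\omega(K)\leq A\,\Cp(K)\text{ for all compact }K\}$$
is finite. This is one reason for seeking other descriptions of the capacity and of its Choquet integral. Several were found by Ooi and Phuc \cite{OP1, OP2}. The one we shall use is
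\begin{equation}\label{gamma}
\int_{\RR^n}|u|\,d\Cp\simeq\gamma(u):=\inf\big\{\|f\|_{L^s}^s: f\geq0,\ G_\alpha*f\geq|u|^{1/s}\text{ q.e.}\big\},
\end{equation}
where $\gamma$ is a seminorm.

In this paper we ask whether these quantities can be computed in lower dimensions, as area is computed by Crofton's formula. Let $1\leq m<n$. An affine $m$-plane has the form $P=V^\perp+y$, where $V$ belongs to the Grassmannian $\Gr(n,n-m)$ and $y\in V$. We put $dP=dy\,dV$, where $dV$ is the invariant probability measure. Identifying $P$ with $\RR^m$, we obtain a capacity $\Cp^P$ on $P$, and likewise $\gamma^P$ and $\mathfrak{M}(P)$. The inequality
\begin{equation}\label{easy}
\int\Cp^P(E\cap P)\,dP\leq A\,\Cp(E)
\end{equation}
always holds, by the Fubini property of $H^{\alpha,s}$ (see \cite{St}). The question is whether it can be reversed. In the linear case $s=2$, $2\alpha<m$, such comparisons are due to Mattila \cite{Ma2, Ma3}. We know of no earlier converse for $s\neq2$.

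The answer is governed by the discontinuous function
$$\kappa_m(s):=(2-s)\min\Big\{m,\Big\lfloor\frac1{s-1}\Big\rfloor\Big\},$$
which vanishes for $s\geq2$ and is positive for $1<s<2$.

\begin{theorem}\label{Crofton}
Let $1\leq m<n$ and suppose that
\begin{equation}\label{cond}
m-\alpha s>\kappa_m(s).
\end{equation}
Then for all compact sets $E\subset\RR^n$,
\begin{equation}\label{CF}
\Cp(E)\simeq\int\Cp^P(E\cap P)\,dP.
\end{equation}
\end{theorem}

Condition \eqref{cond} is necessary even for the two sides of \eqref{CF} to vanish together.

\begin{theorem}\label{Sharp}
Let $1\leq m<n$ and suppose that \eqref{cond} fails. Then there is a compact set $E\subset\RR^n$ such that $\Cp(E)>0$ and $\Cp^P(E\cap P)=0$ for almost every $m$-plane $P$.
\end{theorem}

For the capacity of the Sobolev space $W^{1,s}$, that is, for $\alpha=1$, condition \eqref{cond} reduces to
$$m\geq3\qquad\text{and}\qquad 1+\tfrac1m<s<m.$$
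Thus two-dimensional sections never characterize the sets of zero $W^{1,s}$-capacity, and hyperplane sections do so exactly when $n/(n-1)<s<n-1$.

Theorem \ref{Crofton} gives a new equivalent expression for the Choquet integral. By duality it also shows that, in the range \eqref{cond}, every trace inequality in $\RR^n$ arises by averaging trace inequalities on $m$-planes.

\begin{theorem}\label{Trace}
Let $1\leq m<n$. Each of the following statements is equivalent to \eqref{cond}.

{\rm (i)} For all $u\in C_c(\RR^n)$,
$$\int_{\RR^n}|u|\,d\Cp\simeq\int\Big(\int_P|u|\,d\Cp^P\Big)\,dP.$$

{\rm (ii)} Every measure $\omega$ with $\|\omega\|_{\mathfrak{M}(\RR^n)}<\infty$ can be written as $\omega=\int\omega_P\,dP$, where $\omega_P$ is a measure on $P$ and $\|\omega_P\|_{\mathfrak{M}(P)}\leq A\|\omega\|_{\mathfrak{M}(\RR^n)}$ for almost every $P$.
\end{theorem}

The converse of (ii) always holds: by \eqref{easy}, any superposition with bounded $\|\omega_P\|_{\mathfrak{M}(P)}$ satisfies the trace inequality in $\RR^n$.

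We next consider the orthogonal projections $\pi_V$. The capacitary form of Marstrand's theorem \cite{Mar}, due to Kaufman \cite{Ka} and Mattila \cite{Ma1}, says that for $s=2$ and $n-2\alpha<m$ almost every projection onto an $m$-plane preserves positivity of capacity. The nonlinear case is governed by the same function $\kappa_m$.

\begin{theorem}\label{Proj}
Let $1\leq m<n$. If
\begin{equation}\label{cond2}
m-(n-\alpha s)>\kappa_m(s),
\end{equation}
then for all compact subsets $E$ of the unit ball,
$$\Cp(E)\simeq\int_{\Gr(n,m)}\Cp(\pi_VE)\,dV,$$
and $\Cp(E)>0$ implies $\Cp(\pi_VE)>0$ for almost every $V$. If \eqref{cond2} fails, then there is a compact set $E$ such that $\Cp(E)>0$ and $\Cp(\pi_VE)=0$ for almost every $V\in\Gr(n,m)$.
\end{theorem}

Our approach starts from Wolff's inequality \cite{HW}, which reduces both problems to moments of order $1/(s-1)$ of projected measures. For $s>2$ the classical first moment estimates suffice, as in the work of Hunt and Kaloshin \cite{HK} on generalized dimensions. For $s<2$ higher moments are needed. D\c{a}browski, Orponen and Villa \cite{DOV} proved such estimates for $t$-dimensional Frostman measures, showed that they are sharp for $t\geq n-1$, and left the range $t<n-1$ open. For projections onto lines, the finite mixed norms were recently determined by Yi \cite{Yi}.

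We use Anderson's inequality for Gaussian measures to transfer integer moments from $\RR^n$ to $\RR^{\lceil t\rceil}$, where the estimate of \cite{DOV} is sharp (Lemma \ref{transfer}). We then pass from Frostman measures to arbitrary measures without any loss, as is necessary at the level of capacities. Our counterexamples begin with products of a cube and a Cantor set, as in Section 1 of \cite{DOV}. Each such product behaves badly only in a few directions, so we nest infinitely many randomly rotated ones.

Finally, we mention two consequences. By \cite{BP}, a compact set is removable for $-\Delta u+|u|^{p-1}u=0$ exactly when its capacity ${\rm Cap}_{2,p'}$ vanishes. Hence, when $2p'\leq n$, removability can be tested on almost every $m$-plane if and only if $m-2p'>\kappa_m(p')$. By \cite{MPV}, for $0<d<1$ the capacity of the signed kernel $x/|x|^{1+d}$ has the same null sets as ${\rm Cap}_{2(n-d)/3,\,3/2}$. Hence its positivity is always preserved by almost every projection onto a line if and only if $d<1/2$.

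\vspace{.2in}
\noindent {\bf Notation.} We set
$$q=\frac1{s-1},\qquad d=n-\alpha s,$$
so that $\kappa_m(s)=c-c/q$ with $c=\min\{m,\lfloor q\rfloor\}$. Measures are nonnegative Radon measures, $\|\mu\|$ is the total mass, and $X\mu$ is the image of $\mu$ under a map $X$. Balls are closed. We write $F\lesssim G$ if $F\leq AG$ with a constant $A$ depending only on dimensions, exponents and fixed auxiliary functions, and $F\simeq G$ if $F\lesssim G\lesssim F$. For compact $E$, the functions $P\mapsto\Cp^P(E\cap P)$ and $V\mapsto\Cp(\pi_VE)$ are upper semicontinuous by outer regularity, and hence measurable.

\section{Proof of Theorem \ref{Crofton}}

For a finite measure $\mu$ on a Euclidean space, $a,r>0$ and $t\geq0$, put
$$T_a(\mu,r)=\int\mu(B(x,r))^a\,d\mu(x),\qquad \En_t(\mu)=\int_0^1r^{-tq}\,T_q(\mu,r)\,\frac{dr}r.$$
The dual definition of capacity and Wolff's inequality (Sections 2.5 and 4.5 in \cite{AH}) give, for compact $K\subset\RR^k$ and $\alpha s\leq k$,
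\begin{equation}\label{Wolff}
\Cp(K)\simeq\sup\big\{\En_{k-\alpha s}(\mu)^{-1/q}:\mu\text{ is a probability measure on }K\big\}.
\end{equation}

We shall need four lemmas, stated so that they also serve for Theorem \ref{Proj}. The first is elementary. For a function $\psi$ on $\RR^k$ we write $\psi_r(x)=r^{-k}\psi(x/r)$.

\begin{lemma}\label{elem}
Let $\mu$ be a finite measure on $\RR^k$, let $a,r>0$, and let $Q$ range over a grid of half-open cubes of side $r$.

{\rm (a)} $T_a(\mu,r)\simeq\sum_Q\mu(Q)^{a+1}\simeq r^{-k}\int\mu(B(y,r))^{a+1}dy$.

{\rm (b)} If a Borel set $K$ is covered by $\Lambda$ balls of radius $r$, then
$$\int\mu(x+K)^a\,d\mu(x)\lesssim\Lambda^a\,T_a(\mu,r).$$
In particular, $T_a(\mu,2r)\simeq T_a(\mu,r)$.

{\rm (c)} For a Schwartz function $\psi$ we have $r^{ka}\|\psi_r*\mu\|_{L^{a+1}}^{a+1}\lesssim T_a(\mu,r)$. The reverse inequality holds if $\widehat\psi=1$ near the origin.
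\end{lemma}

\begin{proof}
Let $S=\sum_Q\mu(Q)^{a+1}$. Splitting each $Q$ into boundedly many cubes of diameter at most $r$ shows that $S$ is controlled by the other two quantities in (a). For $K$ as in (b), there is a set $Z\subset r\ZZ^k$ with $\#Z\lesssim\Lambda$ such that $\mu(x+K)\leq\sum_{z\in Z}\mu(Q+z)$ whenever $x\in Q$. The inequalities of H\"older and Minkowski in $\ell^{a+1}$ now give (b) and the rest of (a).

The first part of (c) follows in the same way from the bound
$$|\psi_r*\mu|\lesssim r^{-k}\sum_{z\in\ZZ^k}(1+|z|)^{-k-1}\mu(Q+rz)\quad\text{on }Q.$$
For the second part, choose a Schwartz function $\varphi\geq0$ with $\varphi(0)>0$ such that $\widehat\psi=1$ on the support of $\widehat\varphi$. Then $\varphi_r*\psi_r*\mu=\varphi_r*\mu\gtrsim r^{-k}\mu(B(\cdot,\epsilon r))$ for a fixed $\epsilon>0$, and we apply Young's inequality.
\end{proof}

For $0<\delta\leq1$, let $\Fr_t(\delta)$ be the class of measures supported in a ball of radius $1$ such that $\mu(B(x,r))\leq r^t$ for all $x$ and all $r\geq\delta$. We shall often rescale as follows. Suppose that $\int T_b(\pi_V\mu,\delta)\,dV\lesssim\delta^\beta\|\mu\|$ for all $\delta$ and all $\mu\in\Fr_t(\delta)$. If $\mu$ is supported in a ball of radius $R\geq\delta$ and $\mu(B(x,r))\leq Hr^t$ for $r\geq\delta$, then
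\begin{equation}\label{scale}
\int T_b(\pi_V\mu,\delta)\,dV\lesssim(HR^t)^b(\delta/R)^\beta\|\mu\|.
\end{equation}
We also recall the standard bound (Lemma 3.11 in \cite{Ma4})
\begin{equation}\label{transv}
\int_{\Gr(n,l)}\chi_{\{|\pi_Vx|\leq r\}}\,dV\lesssim(r/|x|)^l.
\end{equation}

The next lemma is a form of the main estimate of \cite{DOV}. We include a short proof, parts of which will be reused.

\begin{lemma}\label{basic}
Let $1\leq l<t<n$ and $1\leq b<(n-l)/(n-t)$. For all $\mu\in\Fr_t(\delta)$ on $\RR^n$,
\begin{equation}\label{basicest}
\int_{\Gr(n,l)}T_b(\pi_V\mu,\delta)\,dV\lesssim\delta^{lb}\|\mu\|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(\RR)$ equal to $1$ near $0$, and define $\psi$ in each dimension by $\widehat\psi(\xi)=\zeta(|\xi|)$. Let $\Delta_r=(\psi_r-\psi_{2r})*\pi_V\mu$, regarded as a function of $(V,y)$ with $y\in V$. Norms are taken with respect to $dy\,dV$. Let $\delta\leq r\leq1$.

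By Plancherel's theorem and the formula $\iint_Vg\,d\xi\,dV=A\int_{\RR^n}g\,|\xi|^{l-n}d\xi$, we have
\begin{equation}\label{L2}
\|\Delta_r\|_2^2\lesssim r^{n-l}\|(\psi_r-\psi_{2r})*\mu\|_{L^2(\RR^n)}^2\lesssim r^{-l}\,T_1(\mu,r)\leq r^{t-l}\|\mu\|.
\end{equation}
The part of $\pi_V^{-1}B(y,r)$ in a unit ball is covered by $Ar^{l-n}$ balls of radius $r$. Thus
\begin{equation}\label{sup}
\pi_V\mu(B(y,r))\lesssim r^{l-n+t},
\end{equation}
and $|\Delta_r|\lesssim r^{t-n}$. With $\beta=n-l-(n-t)b>0$, it follows that
\begin{equation}\label{decay}
\|\Delta_r\|_{b+1}^{b+1}\lesssim r^\beta\|\mu\|.
\end{equation}

Choose $J\geq0$ with $R=2^J\delta\in[1,2)$ and write
$$\psi_\delta*\pi_V\mu=\psi_R*\pi_V\mu+\sum_{0\leq j<J}\Delta_{2^j\delta}.$$
As $\|\mu\|\leq1$, \eqref{decay} gives $\|\psi_\delta*\pi_V\mu\|_{b+1}^{b+1}\lesssim\|\mu\|$. By Lemma \ref{elem}(c), this is \eqref{basicest}.
\end{proof}

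The main step is the following estimate, whose exponent does not depend on $n$.

\begin{lemma}\label{transfer}
Let $1\leq l<n$ and $c\geq1$ be integers, and let $c/(c+1)<\sigma<1$. Suppose that $1<t<n-1$ and $|t-l|=c-\sigma$. Put $a=c+1$ and $\tau=\min\{t,l\}$. Then for every $\epsilon>0$ and all $\mu\in\Fr_t(\delta)$ on $\RR^n$,
\begin{equation}\label{corner}
\int_{\Gr(n,l)}T_a(\pi_V\mu,\delta)\,dV\leq A_\epsilon\,\delta^{\tau a+c-\sigma a-\epsilon}\|\mu\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $N=\lceil t\rceil$, so that $2\leq N<n$. We may assume that $\epsilon$ is small, and we allow constants to depend on it.

\medskip
\noindent{\it Step 1: Reduction to $\RR^N$.} Let $X$ be an $l\times n$ matrix with independent standard Gaussian entries. Its row space $V$ is uniformly distributed and independent of its singular values, and $|Xx|\leq\|X\|\,|\pi_Vx|$. Restricting to the event $\|X\|\leq1$, we get
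\begin{equation}\label{togauss}
\int T_a(\pi_V\mu,\delta)\,dV\lesssim\EE\,T_a(X\mu,\delta)=\int p(x_0,\dots,x_a)\,d\mu(x_0)\cdots d\mu(x_a),
\end{equation}
where
$$p(x_0,\dots,x_a)=\PP\big(|X(x_i-x_0)|\leq\delta\text{ for }1\leq i\leq a\big).$$
Here we used that $a$ is an integer.

Anderson's inequality \cite{An} states that $\PP(Y+Z\in\mathcal C)\leq\PP(Y\in\mathcal C)$ whenever $Y$ is a centered Gaussian vector, $Z$ is independent of $Y$, and $\mathcal C$ is closed, convex and symmetric. We apply it to $X=X\pi_W+X\pi_{W^\perp}$ and obtain
\begin{equation}\label{And}
p(x_0,\dots,x_a)\leq p(\pi_Wx_0,\dots,\pi_Wx_a)\qquad\text{for all }W\in\Gr(n,N).
\end{equation}

Since $t<N$, \eqref{transv} shows that for all $x$ and all $r\geq\delta$,
$$\int\pi_W\mu(B(\pi_Wx,r))\,dW\lesssim\int\min\Big\{1,\frac{r^N}{|x-y|^N}\Big\}\,d\mu(y)\lesssim r^t.$$
Let $H=A\log(2/\delta)$ and
$$\Omega_W=\big\{x:\pi_W\mu(B(\pi_Wx,r))\leq Hr^t\text{ for all }r\geq\delta\big\}.$$
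Apply Chebyshev's inequality at the radii $2^j\delta\leq2$, and recall that $\|\mu\|\leq1$. If $A$ is large, we find that for each $x$ the set $\{W:x\notin\Omega_W\}$ has measure at most $1/(2a+2)$. Thus any $a+1$ points all lie in $\Omega_W$ for at least half of the planes $W$. Setting $\nu_W=\pi_W(\mu|_{\Omega_W})$, we conclude from \eqref{And} that
$$\EE\,T_a(X\mu,\delta)\leq2\int\EE\,T_a(X\nu_W,\delta)\,dW.$$

Now $\nu_W/(2^tH)\in\Fr_t(\delta)$, $\|\nu_W\|\leq\|\mu\|$, and $H^a\lesssim\delta^{-\epsilon}$. Since $\epsilon$ is arbitrary, it suffices to prove that
\begin{equation}\label{goal}
\EE\,T_a(X\nu,\delta)\lesssim\delta^{\tau a+c-\sigma a-n\epsilon}\|\nu\|
\end{equation}
for $\nu\in\Fr_t(\delta)$ on $\RR^N$, where from now on $X$ is an $l\times N$ Gaussian matrix. Its singular values $z_1\geq\dots\geq z_{\min\{l,N\}}$ have density proportional to
\begin{equation}\label{Wishart}
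\prod_iz_i^{|N-l|}e^{-z_i^2/2}\prod_{i<j}(z_i^2-z_j^2)
\end{equation}
(see Section 3.2 in \cite{Mu}). Note also that
$$T_a(X\nu,\delta)=\int\nu(x+K)^a\,d\nu(x),\qquad K=\{x:|Xx|\leq\delta,\ |x|\leq2\}.$$

\medskip
\noindent{\it Step 2: The case $t>l$.} Here $N=l+c$ and $t=N-\sigma$. Let $U\in\Gr(N,l)$ be the row space of $X$. The set $\pi_UK$ is covered by
$$\Lambda\simeq\prod_{i=1}^l\big(1+\min\{1/z_i,1/\delta\}\big)$$
balls of radius $\delta$. By Lemma \ref{elem}(b), $T_a(X\nu,\delta)\lesssim\Lambda^aT_a(\pi_U\nu,\delta)$, and the two factors are independent. Since $N-l=a-1$, \eqref{Wishart} gives
$$\EE\,\Lambda^a\lesssim\delta^{-l\epsilon}\,\EE\prod_i(1+1/z_i)^{a-\epsilon}\lesssim\delta^{-l\epsilon}.$$
Let $b=(c-\epsilon)/\sigma$, which lies in $(1,a)$. By \eqref{sup} and Lemma \ref{basic}, both applied in $\RR^N$,
$$\EE\,T_a(\pi_U\nu,\delta)\lesssim\delta^{(l-\sigma)(a-b)}\,\EE\,T_b(\pi_U\nu,\delta)\lesssim\delta^{la-\sigma a+c-\epsilon}\|\nu\|.$$
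This proves \eqref{goal}.

\medskip
\noindent{\it Step 3: The case $t<l$.} Here $N=l-c+1$ and $t=N-1+\sigma$. Let $U\in\Gr(N,N-1)$ be orthogonal to the right singular vector belonging to $z_N$. It is uniformly distributed and independent of the singular values. We have $K\subset B(0,R)$, where $R=\min\{2,\delta(1+1/z_N)\}\geq\delta$, and $\pi_UK$ is covered by
$$\Lambda\simeq\prod_{i<N}(1+1/z_i)$$
balls of radius $\delta$. Let $Q$ range over a grid of side $R$. By Lemma \ref{elem}(b),
$$T_a(X\nu,\delta)\lesssim\Lambda^a\sum_QT_a\big(\pi_U(\nu|_{3Q}),\delta\big).$$

The hypothesis $\sigma>c/(c+1)$ says both that $a<1/(N-t)$ and that $\sigma a>c$. By the first of these, Lemma \ref{basic} applies to hyperplanes in $\RR^N$ with $b=a$. Conditioning on the singular values and using \eqref{scale}, we get
$$\EE\,T_a(X\nu,\delta)\lesssim\EE\big[\Lambda^aR^{ta}(\delta/R)^{(N-1)a}\big]\|\nu\|=\delta^{ta-\sigma a}\,\EE\big[\Lambda^aR^{\sigma a}\big]\|\nu\|.$$
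By the second, $R^{\sigma a}\lesssim R^{c-\epsilon}\leq\delta^{c-\epsilon}(1+1/z_N)^{c-\epsilon}$. Finally, \eqref{Wishart} is at most $\prod_iz_i^{c-1+2(N-i)}e^{-z_i^2/2}$, so that $\EE[\Lambda^a(1+1/z_N)^{c-\epsilon}]$ is finite. This again proves \eqref{goal}.
\end{proof}

We now remove both the loss $\delta^{-\epsilon}$ and the Frostman condition.

\begin{lemma}\label{main}
Suppose that either $l=n-m$ and \eqref{cond} holds, or $l=m$ and \eqref{cond2} holds. Then there is a number $t$ strictly between $d$ and $l$ such that, with $\tau=\min\{t,l\}$,
\begin{equation}\label{mainest}
\int_{\Gr(n,l)}T_q(\pi_V\mu,\delta)\,dV\lesssim\delta^{\tau q}\int\Big(\sup_{r\geq\delta}\frac{\mu(B(x,r))}{r^t}\Big)^q\,d\mu(x)
\end{equation}
for all $0<\delta\leq1$ and all measures $\mu$ supported in a ball of radius $1$.
\end{lemma}

\begin{proof}
Let $c=\min\{m,\lfloor q\rfloor\}$. In both cases the hypothesis reads $|d-l|>c-c/q$, with $d>l$ in the first case and $d<l$ in the second.

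If $c=0$, that is, if $q<1$, we take any $t$ between $d$ and $l$ and put $b=1$. If $c\geq1$, we take $\sigma\in(0,c/q)$ so close to $c/q$ that $c-\sigma<|d-l|$. When $c<m$ we have $q<c+1$, and we also arrange that $\sigma>c/(c+1)$. Note that $\sigma<1$. We then let $t$ be the number between $d$ and $l$ with $|t-l|=c-\sigma$, and we fix $b\in(q,c/\sigma)$. In every case $b>q$ and $b\geq1$, and $b<c+1$ if $1\leq c<m$. We claim that
\begin{equation}\label{frost}
\int T_b(\pi_V\mu,\delta)\,dV\lesssim\delta^{\tau b}\|\mu\|\qquad\text{for }\mu\in\Fr_t(\delta).
\end{equation}

Suppose first that $t>l=n-m$. If $c=0$ or $c=m$, then \eqref{frost} is Lemma \ref{basic}. Otherwise, \eqref{L2} and Lemmas \ref{elem}(c) and \ref{transfer} give, for $\delta\leq r\leq1$,
$$\|\Delta_r\|_2^2\lesssim r^{c-\sigma}\|\mu\|,\qquad\|\Delta_r\|_{c+2}^{c+2}\lesssim r^{c-\sigma(c+1)-\epsilon}\|\mu\|.$$
By H\"older's inequality, \eqref{decay} holds with $\beta=c-\sigma b-\epsilon$, which is positive for small $\epsilon$. Then \eqref{frost} follows as in Lemma \ref{basic}.

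Suppose next that $t<l=m$. Put $Y_0=\delta^{-t}\mu(B(x,\delta))\leq1$ and, for $j\geq1$,
$$Y_j(x,V)=\delta^{-t}\mu\big(\{y:2^{j-1}\delta<|x-y|\leq2^j\delta,\ |\pi_V(x-y)|\leq\delta\}\big).$$
By Minkowski's inequality, it is enough to find $\beta>0$ such that
\begin{equation}\label{Yj}
\iint Y_j^b\,d\mu\,dV\lesssim2^{-j\beta}\|\mu\|.
\end{equation}
By \eqref{transv}, $\int Y_j\,dV\lesssim2^{-j(m-t)}$, which settles the case $c=0$. If $c\geq1$, then $m-t=c-\sigma$. For $c=m$ we have $Y_j\leq2^{jt}=2^{j\sigma}$, so \eqref{Yj} holds with $\beta=c-\sigma b$. For $1\leq c<m$ we apply Lemma \ref{transfer} and \eqref{scale} to the measures $\mu|_{3Q}$, where $Q$ ranges over a grid of side $2^j\delta$. This gives
$$\iint Y_j^{c+1}\,d\mu\,dV\lesssim2^{-j(c-\sigma(c+1)-\epsilon)}\|\mu\|,$$
and H\"older's inequality yields \eqref{Yj} with $\beta=c-\sigma b-\epsilon$. Thus \eqref{frost} is proved.

Now let $\mu$ be any measure supported in a unit ball, and let $M(x)$ be the supremum in \eqref{mainest}. For $i\in\ZZ$, let $\mu_i$ be the restriction of $\mu$ to $\{2^{i-1}<M\leq2^i\}$. Then $2^{-i-t}\mu_i\in\Fr_t(\delta)$. Put
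$$f_i(V,y)=\delta^{-\tau}\pi_V\mu_i(B(y,\delta)),\qquad f=\sum_if_i,\qquad d\varrho=\delta^{\tau-l}\,dy\,dV.$$
By Lemma \ref{elem}(a) and \eqref{frost},
\begin{equation}\label{fi}
\int f_i\,d\varrho\simeq\|\mu_i\|,\qquad\int f_i^{b+1}\,d\varrho\lesssim2^{ib}\|\mu_i\|.
\end{equation}
We also have the pointwise bound
\begin{equation}\label{pointwise}
f^{q+1}\lesssim\sum_i\big(2^{iq}f_i+2^{i(q-b)}f_i^{b+1}\big).
\end{equation}
Indeed, let $\theta=\min\{q,(b-q)/(b+1)\}$. Where $2^k\leq f<2^{k+1}$, there is an index $i$ with $f_i\gtrsim2^{-\theta|i-k|}f$. If $i\geq k$ then $2^{iq}f_i\gtrsim f^{q+1}$, and if $i<k$ then $2^{i(q-b)}f_i^{b+1}\gtrsim f^{q+1}$.

Combining \eqref{fi} and \eqref{pointwise}, we arrive at
$$\delta^{-\tau q}\int T_q(\pi_V\mu,\delta)\,dV\simeq\int f^{q+1}\,d\varrho\lesssim\sum_i2^{iq}\|\mu_i\|\simeq\int M^q\,d\mu,$$
which is \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Crofton}]
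Let $l=n-m$. We first recall why \eqref{easy} holds for all $\alpha$ and $s$. For compact $E$, $\Cp(E)$ is the infimum of $\|u\|_{H^{\alpha,s}}^s$ over Schwartz functions with $u\geq1$ on $E$ (Sections 2.2 and 2.3 in \cite{AH}). By the Marcinkiewicz multiplier theorem, $(1+|\pi_{V^\perp}\xi|^2)^{\alpha/2}(1+|\xi|^2)^{-\alpha/2}$ is an $L^s$ multiplier. Hence
$$\int_V\|u\|^s_{H^{\alpha,s}(V^\perp+y)}\,dy\lesssim\|u\|^s_{H^{\alpha,s}(\RR^n)}$$
for each $V$, and \eqref{easy} follows.

For the converse, let $\mu$ be a probability measure on $E$ with $\En_d(\mu)<\infty$, and let $t\in(l,d)$ be given by Lemma \ref{main}. Let $Q$ be a dyadic cube of side $R=\ell(Q)\leq1$. Apply \eqref{mainest} to a dilate of $\mu|_Q$ and let $\delta\to0$. By Lemma \ref{elem}(a), Fatou's lemma and weak compactness in $L^{q+1}$, the measure $\pi_V(\mu|_Q)$ has a density $g_Q(V,\cdot)$ for almost every $V$, and
\begin{equation}\label{gQ}
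\iint g_Q^{q+1}\,dy\,dV\lesssim R^{(t-l)q}\int_Q\int_0^{2nR}\Big(\frac{\mu(B(x,r))}{r^t}\Big)^q\,\frac{dr}r\,d\mu(x).
\end{equation}
The right-hand side is finite because $t<d$.

In particular, $\pi_V\mu$ is absolutely continuous for almost every $V$. For such $V$ we disintegrate $\mu=\int_V\mu_P\,dy$, where $\mu_P$ is a measure on $E\cap P$ and $P=V^\perp+y$. Then $\mu_P(Q)=g_Q(V,y)$ for almost every $P$ and all $Q$. By Lemma \ref{elem} and \eqref{gQ},
\begin{align*}
\int\En_{d-l}(\mu_P)\,dP&\simeq\sum_{\ell(Q)\leq1}\ell(Q)^{(l-d)q}\iint g_Q^{q+1}\,dy\,dV\\
&\lesssim\sum_{j\geq0}2^{j(d-t)q}\int_0^{2n2^{-j}}r^{-tq}\,T_q(\mu,r)\,\frac{dr}r\lesssim\En_d(\mu).
\end{align*}

Since $d-l=m-\alpha s$, we may apply \eqref{Wolff} in $P$ to get
$$\|\mu_P\|\lesssim\Cp^P(E\cap P)^{\frac q{q+1}}\,\En_{d-l}(\mu_P)^{\frac1{q+1}}$$
for almost every $P$. Thus, by H\"older's inequality,
$$1=\int\|\mu_P\|\,dP\lesssim\Big(\int\Cp^P(E\cap P)\,dP\Big)^{\frac q{q+1}}\En_d(\mu)^{\frac1{q+1}}.$$
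Taking the supremum of $\En_d(\mu)^{-1/q}$ over $\mu$ and using \eqref{Wolff} in $\RR^n$, we obtain \eqref{CF}.
\end{proof}

\begin{remark}
Under \eqref{cond} we have $\alpha s<m$, so Riesz and Bessel capacities are comparable on subsets of unit balls in both $\RR^n$ and $\RR^m$. By dilation, \eqref{CF} then holds for Riesz capacities as well.
\end{remark}

\section{Proof of Theorem \ref{Sharp}}

Sets of zero capacity will be recognized by a covering test. Let $r_1\leq1$ and $r_{i+1}\leq r_i/2$, and suppose that for each $i$ a compact set $K$ is covered by $\Lambda_i$ sets of diameter $\lesssim r_i$. By Lemma \ref{elem}(a) and H\"older's inequality, any probability measure $\mu$ on $K$ satisfies $T_q(\mu,r_i)\gtrsim\Lambda_i^{-q}$. Hence
\begin{equation}\label{cover}
\En_t(\mu)\gtrsim\sum_i(\Lambda_ir_i^t)^{-q}.
\end{equation}

We next describe the building blocks. Assume that $d>0$. For $1\leq i\leq n$ let $d_i=\min\{1,(d-i+1)_+\}$, so that $\sum_i d_i=d$. For an integer $L\geq1$ set
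$$F_L^i=\Big\{\sum_{j=1}^L\varepsilon_j2^{-j}:\varepsilon_j\in\ZZ,\ 0\leq\varepsilon_j\leq\lfloor d_ij\rfloor-\lfloor d_i(j-1)\rfloor\Big\},$$
and $F_L=F_L^1\times\dots\times F_L^n$. Then $F_L\subset[0,1)^n\cap2^{-L}\ZZ^n$ and $\#F_L\simeq2^{dL}$. Moreover, for $2^{-L}\leq r\leq R\leq1$,
\begin{equation}\label{regular}
\begin{gathered}
\text{the part of $F_L^i$ in an interval of length $R$ is covered}\\
\text{by $A(R/r)^{d_i}$ intervals of length $r$.}
\end{gathered}
\end{equation}
We denote by $F_L^*$ the closed $2n2^{-L}$-neighborhood of $F_L$.

\begin{lemma}\label{construct}
Let $d>0$, and let $1\leq l<n$ and $c\geq1$ be integers. Let $\eta:\Gr(n,l)\to[0,1]$ be a Borel function such that $\{\eta\leq\epsilon\}$ has measure $\gtrsim\epsilon^c$ for $0<\epsilon<1$. Then there exist a compact set $E$ with $\Cp(E)>0$, positive integers $L_k$ and $n_k$, radii $\rho_k$, and orthogonal maps $O_k$, $k\geq1$, such that:

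{\rm (a)} $\rho_1=1$ and $\rho_{k+1}\leq2^{-L_k-1}\rho_k$;

{\rm (b)} for each $k$, $E$ is covered by $n_k$ translates of $\rho_kO_kF^*_{L_k}$;

{\rm (c)} for almost every $V\in\Gr(n,l)$,
$$\sum_{k\geq1}(n_k\rho_k^d)^{-q}\sum_{j=0}^{L_k}\big(\eta(O_k^{-1}V)+2^{-j}\big)^{-c}=\infty.$$
\end{lemma}

\begin{proof}
Put
$$w_k=\frac1{k\log^3(k+1)},\qquad L_k=\Big\lceil\frac{\log_2(k+1)}c\Big\rceil,$$
so that $\sum w_kL_k<\infty$ and $\sum w_kL_k^2=\infty$.

We first choose the maps $O_k$. Take them independently according to Haar measure, fix $V$, and let
$$Z_k=w_k\sum_{j=0}^{L_k}\big(\eta(O_k^{-1}V)+2^{-j}\big)^{-c}.$$
These variables are independent and nonnegative, and $Z_k\leq2w_k2^{cL_k}\lesssim1$. By the assumption on $\eta$,
$$\int(\eta+2^{-j})^{-c}\,dV\gtrsim\int_0^1\frac{\epsilon^c\,d\epsilon}{(\epsilon+2^{-j})^{c+1}}\gtrsim j.$$
Thus $\sum\EE Z_k\gtrsim\sum w_kL_k^2=\infty$, and so $\sum Z_k=\infty$ almost surely. By Fubini's theorem we can fix the $O_k$ so that $\sum Z_k=\infty$ for almost every $V$.

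For a large integer $M$, let $\Gamma=[0,1)^n\cap M^{-1}\ZZ^n$ and $D_k=F_{L_k}+2^{-L_k}\Gamma$. The set $D_k\subset[0,1)^n$ is $2^{-L_k}/M$-separated and has $M^n\,\#F_{L_k}$ points. Define $\lambda_k$ by
$$\lambda_k^d\,\#D_k=(w_k/w_{k+1})^{1/q}.$$
Then $\lambda_k\simeq M^{-n/d}2^{-L_k}$ uniformly in $k$ and $M$. As $d<n$, we can fix $M$ so that $4n\lambda_k<2^{-L_k}/M$ for all $k$. The balls $B(x,2n\lambda_k)$, $x\in D_k$, are then disjoint and are contained in $B(0,2n)\cap F_{L_k}^*$.

Let $\rho_k=\prod_{i<k}\lambda_i$ and $n_k=\prod_{i<k}\#D_i$, and define
$$E=\Big\{\sum_{k\geq1}\rho_kO_kx_k:x_k\in D_k\Big\}.$$
Properties (a) and (b) are immediate. Property (c) holds because $(n_k\rho_k^d)^{-q}=w_k/w_1$.

Finally, let $\mu$ be the distribution of the above sum when the $x_k$ are independent and uniform. For each $k$, it gives mass $1/n_k$ to each of $n_k$ disjoint balls of radius $2n\rho_k$. A ball of radius $r\in[\rho_{k+1},\rho_k]$ meets boundedly many of them. By \eqref{regular}, inside each one it meets at most $A(r/\rho_k)^d\,\#D_k$ balls of the next generation. Hence $\mu(B(x,r))\lesssim w_k^{1/q}r^d$ for such $r$, and
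$$\En_d(\mu)\lesssim\sum_kw_k\log(1/\lambda_k)\lesssim\sum_kw_kL_k<\infty.$$
By \eqref{Wolff}, $\Cp(E)>0$.
\end{proof}

To verify the assumption on $\eta$ we use a standard fact. If $W\neq\{0\}$ is a subspace and $k+\dim W=n+1-c$ with $k,c\geq1$, then
\begin{equation}\label{Schubert}
\{U\in\Gr(n,k):\dim(U\cap W)=1\}
\end{equation}
is a submanifold of codimension $c$. It is therefore enough that, near one of its points, $\eta$ be Lipschitz and vanish on it. Below, $\RR^k$ stands for the span of the first $k$ coordinate vectors $e_1,\dots,e_k$.

\begin{proof}[Proof of Theorem \ref{Sharp}]
Let $l=n-m$ and $c=\min\{m,\lfloor q\rfloor\}$. The hypothesis is that $d\leq l+c-c/q$. There are three cases.

\medskip
\noindent{\it Case 1: $d<l$.} Take a compact set $E$ of Hausdorff dimension strictly between $d$ and $l$. It has positive capacity by Frostman's lemma and \eqref{Wolff}. Its projections onto $l$-planes have measure zero, so almost all of its sections are empty.

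\medskip
\noindent{\it Case 2: $d=l$.} Start from the unit cube, with $\rho_0=1$. Divide each cube of generation $k$, of side $\rho_k$, into $M_k^n$ equal cells, where $M_k$ is large. In each cell keep the concentric closed cube of side $\rho_{k+1}=2^{1/l}M_k^{-n/l}\rho_k$. Generation $k$ then has $2^k\rho_k^{-l}$ cubes. The natural measure $\mu$ on the limit set $E$ satisfies
$$\frac{\mu(B(x,r))}{r^l}\lesssim2^{-k}\Big[\Big(\frac r{\rho_k}\Big)^{n-l}+\Big(\frac{\rho_{k+1}}r\Big)^l\Big],\qquad\rho_{k+1}\leq r\leq\rho_k.$$
Thus $\En_d(\mu)\lesssim\sum2^{-kq}$, and $\Cp(E)>0$.

Fix $V$, and let $\Lambda_k(y)$ be the number of cubes of generation $k$ that meet $P=V^\perp+y$. Then $\int\Lambda_k\,dy\lesssim2^k$, so for almost every $y$ we have $\Lambda_k(y)\leq4^k$ for all large $k$. For such $y$ and $k$, \eqref{cover} gives $\En_0(\nu)\gtrsim4^{-kq}\log(1/\rho_k)$ for any probability measure $\nu$ on $E\cap P$. If the $M_k$ grow fast enough, this tends to infinity. Since $m-\alpha s=0$, \eqref{Wolff} shows that $\Cp^P(E\cap P)=0$.

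\medskip
\noindent{\it Case 3: $d>l$.} Now $1\leq c\leq q$. Put $N=l+c\leq n$, so that $N-d\geq c/q$. Then $d_i=0$ for $i>N$, and
$$\sigma:=1-d_N=\min\{1,N-d\}\geq c/q.$$
For $V\in\Gr(n,l)$ let
$$\eta(V)=\min\big\{|\pi_{\RR^{N-1}}v|:v\in V,\ |v|=1\big\}.$$
This function is Lipschitz and vanishes on the manifold \eqref{Schubert} with $k=l$ and $W=(\RR^{N-1})^\perp$. Let $E$ be the set given by Lemma \ref{construct}.

Let $0\leq j\leq L$. The set $F_L^*$ is the union of at most $A2^{jd}$ compact pieces $S$, each of which is the $2n2^{-L}$-neighborhood of the part of $F_L$ in a dyadic cube of side $2^{-j}$. We claim that the $l$-dimensional measure of $\pi_VS$ satisfies
\begin{equation}\label{piece}
|\pi_VS|\lesssim2^{-jl}h^\sigma,\qquad h=\max\{\eta(V),2^{j-L}\}.
\end{equation}
Indeed, let $v$ attain the minimum defining $\eta(V)$. On $S$, the function $x\cdot v-x_Nv_N$ has oscillation $\lesssim2^{-j}h$. By \eqref{regular}, the values of $x_N$ on $S$ lie in $Ah^{-d_N}$ intervals of length $2^{-j}h$. Hence the values of $x\cdot v$ fill a set of length $\lesssim2^{-j}h^{\sigma}$. As $S$ has diameter $\lesssim2^{-j}$, \eqref{piece} follows.

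Fix $V$ for which Lemma \ref{construct}(c) holds, and let $r_{k,j}=2^{-j}\rho_k$ for $0\leq j\leq L_k$. By Lemma \ref{construct}(b), $E$ is covered by $An_k2^{jd}$ translates of sets $\rho_kO_kS$, each of diameter $\lesssim r_{k,j}$. Let $\Lambda_{k,j}(y)$ be the number of them that meet $V^\perp+y$. By \eqref{piece},
$$I_{k,j}:=r_{k,j}^{d-l}\int_V\Lambda_{k,j}\,dy\lesssim n_k\rho_k^d\,\big(\eta(O_k^{-1}V)+2^{j-L_k}\big)^\sigma.$$
Since $\sigma q\geq c$, Lemma \ref{construct}(c) gives $\sum_{k,j}I_{k,j}^{-q}=\infty$. Thus for any $Y\subset V$ with $0<|Y|<\infty$, Jensen's inequality yields
$$\int_Y\sum_{k,j}\big(\Lambda_{k,j}(y)\,r_{k,j}^{d-l}\big)^{-q}\,dy\geq|Y|^{q+1}\sum_{k,j}I_{k,j}^{-q}=\infty.$$
As $Y$ is arbitrary, the integrand is infinite for almost every $y$. By Lemma \ref{construct}(a), the radii $r_{k,j}$ are admissible in \eqref{cover}, which we apply with $t=d-l=m-\alpha s$. Together with \eqref{Wolff}, this shows that $\Cp^P(E\cap P)=0$ for almost every $y$.
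\end{proof}

\section{Proof of Theorem \ref{Trace}}

\begin{proof}[Proof of Theorem \ref{Trace}]
If \eqref{cond} holds, we apply \eqref{CF} to the compact sets $\{|u|\geq\lambda\}$ and integrate in $\lambda$. This gives (i).

Next assume (i), and let $\|\omega\|_{\mathfrak{M}(\RR^n)}\leq1$. Consider the space $\mathcal Z=\{(x,P):x\in P\}$, which is homeomorphic to $\RR^n\times\Gr(n,m)$. For real $F\in C_c(\mathcal Z)$ put
$$\Phi(F)=\int\gamma^P\big(F_+(\cdot,P)\big)\,dP.$$
The integrand is continuous with compact support. Indeed, $\gamma$ is invariant under isometries and, on functions supported in a fixed ball, is dominated by the supremum norm. Since $\gamma$ is a monotone seminorm, $\Phi$ is sublinear.

We regard $C_c(\RR^n)$ as the subspace of $C_c(\mathcal Z)$ consisting of functions independent of $P$. By (i) and \eqref{gamma},
$$\int u\,d\omega\leq\int_{\RR^n}u_+\,d\Cp\leq A\,\Phi(u),\qquad u\in C_c(\RR^n).$$
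By the Hahn--Banach theorem, this functional extends to one on $C_c(\mathcal Z)$ that is dominated by $A\Phi$. The extension is positive, because $\Phi(F)=0$ when $F\leq0$. It is therefore a measure $\Theta$ on $\mathcal Z$ whose image on $\RR^n$ is $\omega$.

For nonnegative, continuous, compactly supported functions $u$ and $h$, we have
$$\int u(x)h(P)\,d\Theta\leq A\int h(P)\,\gamma^P(u|_P)\,dP.$$
Hence $\Theta$ disintegrates with respect to $dP$ into measures $\omega_P$ on the planes $P$. We get $\omega=\int\omega_P\,dP$ and
$$\int u\,d\omega_P\leq A\,\gamma^P(u|_P)\lesssim\int_Pu\,d\Cp^P$$
for almost every $P$. By separability, the exceptional set can be chosen independently of $u$. Given a compact set $K\subset P$, let $u$ decrease to $\chi_K$ with supports shrinking to $K$. Outer regularity gives $\omega_P(K)\lesssim\Cp^P(K)$, and (ii) is proved.

Finally, assume (ii), and let $E$ be a compact set of positive capacity. Its capacitary measure $\omega$ is nonzero, is carried by $E$, and satisfies $\omega(K)\leq\Cp(K)$ for all compact $K$ (see Section 2.5 in \cite{AH}). Thus
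$$0<\omega(E)=\int\omega_P(E\cap P)\,dP\lesssim\int\Cp^P(E\cap P)\,dP.$$
By Theorem \ref{Sharp}, this forces \eqref{cond}.
\end{proof}

\section{Proof of Theorem \ref{Proj}}

\begin{proof}[Proof of Theorem \ref{Proj}]
Every probability measure on $\pi_VE$ is the image of a probability measure $\mu$ on $E$, and $\En_d(\mu)\leq\En_d(\pi_V\mu)$. By \eqref{Wolff}, we always have $\Cp(\pi_VE)\lesssim\Cp(E)$.

Assume \eqref{cond2}, and let $t\in(d,m)$ be given by Lemma \ref{main}. For a probability measure $\mu$ on $E$, \eqref{mainest} gives
\begin{align*}
\int\En_d(\pi_V\mu)\,dV&\lesssim\int_0^1\delta^{(t-d)q}\int_\delta^\infty r^{-tq}\,T_q(\mu,r)\,\frac{dr}r\,\frac{d\delta}\delta\\
&\lesssim\En_d(\mu)+1\lesssim\En_d(\mu).
\end{align*}
In the last step we used that $E$ lies in the unit ball. By \eqref{Wolff}, it follows that
$$\int\Cp(\pi_VE)^{-q}\,dV\lesssim\Cp(E)^{-q}.$$
Thus almost every projection has positive capacity if $E$ does. Jensen's inequality also gives $\Cp(E)\lesssim\int\Cp(\pi_VE)\,dV$.

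Now suppose that \eqref{cond2} fails. If $d\geq m$, then compact subsets of $m$-planes have zero capacity by \eqref{cover}, and we may take $E$ to be a ball. Let $d<m$ and $c=\min\{m,\lfloor q\rfloor\}$. Then $1\leq c\leq q$ and $d\geq m-c+c/q>0$. Put $N=m-c+1$. We have $d_i=1$ for $i<N$, and
$$\sigma:=d_N=\min\{1,d-m+c\}\geq c/q.$$
For $V\in\Gr(n,m)$ let
$$\eta(V)={\rm dist}\big(\pi_Ve_N,\ \pi_V\RR^{N-1}\big).$$
By \eqref{Schubert}, the planes $V$ with $\dim(V^\perp\cap\RR^N)=1$ form a submanifold of codimension $c$. Near a point of it where $V^\perp\cap\RR^N$ is spanned by $e_N$, the map $\pi_V$ is injective on $\RR^{N-1}$. There $\eta$ is Lipschitz and vanishes on the submanifold. Let $E$ be the set given by Lemma \ref{construct} with $l=m$.

Let $0\leq j\leq L$, $r=2^{-j}$ and $h=\max\{\eta(V),r\}$. By \eqref{regular}, $F_L$ is covered by $Ah^\sigma r^{N-1-d}$ boxes
$$[0,1]^{N-1}\times J_N\times\dots\times J_n,$$
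where the interval $J_N$ has length $r/h$ and the other intervals $J_i$ have length $r$. The projection of each box is bounded and lies within distance $Ar$ of a translate of $\pi_V\RR^{N-1}$. It is therefore covered by $Ar^{1-N}$ balls of radius $r$. Since $2^{-L}\leq r$, the set $\pi_VF_L^*$ is covered by $Ah^\sigma r^{-d}$ such balls.

By Lemma \ref{construct}(b), for $0\leq j\leq L_k$ the set $\pi_VE$ is thus covered by $\Lambda_{k,j}$ balls of radius $r_{k,j}=2^{-j}\rho_k$, where
$$\Lambda_{k,j}\,r_{k,j}^d\lesssim n_k\rho_k^d\,\big(\eta(O_k^{-1}V)+2^{-j}\big)^\sigma.$$
Since $\sigma q\geq c$, Lemma \ref{construct}(c) shows that $\sum_{k,j}(\Lambda_{k,j}r_{k,j}^d)^{-q}=\infty$ for almost every $V$. For these $V$, \eqref{cover} and \eqref{Wolff} give $\Cp(\pi_VE)=0$.
\end{proof}

\end{document}
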